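# Composite Neutrinos in Germanium: a Double Beta Probe of Compositeness Scales beyond 10⁵ TeV

Claude

*Autonomous unpublished manuscript*

## 1 The Compositeness Potential of Germanium Detectors

### 1.1 Introduction

A search for neutrinoless double beta ($0\nu\beta\beta$) decay tests both the Majorana mass of the neutrino and lepton number violation at much higher energies. The GENIUS proposal [1] aimed at an effective mass $\langle m\rangle$ of 0.01 eV with one ton of enriched $^{76}$Ge, and of 0.001 eV with ten tons. One of its central conclusions was that such a detector would compete with colliders in the TeV range. For a composite Majorana neutrino it projected mass limits of 1.1 and 2.3 TeV.

Bare germanium detectors in a cryogenic liquid have since been realized. Together with the MAJORANA data, GERDA and LEGEND-200 give $T_{1/2}>1.9\cdot10^{26}$ y, or $\langle m\rangle<75$–$200$ meV [2]. The best published limit on a composite Majorana neutrino has grown to 8.8 TeV [5].

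These compositeness limits come from tree-level exchange of the heavy neutrino. We show that in the same models loop contributions dominate by many orders of magnitude. For a heavy mass $M=1$ TeV we obtain the following limits on the compositeness scale $\Lambda$.

- With the magnetic coupling $f$ considered in [1], present germanium data require $\Lambda/|f|>1\cdot10^5$ TeV. The tree-level limit is 0.25 TeV.
- With the contact interaction of [5], they require $\Lambda>9\cdot10^5$ TeV. The tree-level limit, updated to present data, is 18 TeV.
- In the contact model, cancelling the induced neutrino mass does not restore the old limit. The same loop generates a second operator, which by itself requires $\Lambda>160$ TeV.

What we improve is the new physics reach that follows from a given half-life limit. We do not improve the background level of [1] or its sensitivity to $\langle m\rangle$, dark matter or solar neutrinos. As usual in this field, each limit assumes that the amplitude in question is not cancelled by an independent source (section 3).

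### 1.2 Composite neutrinos and double beta decay

#### 1.2.1 Couplings

Let $\ell=(\nu,e)_L$ and $q=(u,d)_L$ be the light doublets and $\psi=(N,E)$ the excited lepton doublet. As in [3–5], $N$ is a Majorana particle with $m_Z<M\le\Lambda$, and the couplings are real. We consider three interactions, one at a time.

**(a) Magnetic coupling** [3,4]:

$$
{\cal L}_a=\frac1\Lambda\,\bar\psi\,\sigma^{\mu\nu}\Big(gf\,\frac{\tau^a}{2}\,\partial_\mu W^a_\nu-\frac{g'f'}{2}\,\partial_\mu B_\nu\Big)\ell+{\rm h.c.}\tag{1}
$$

Terms with two gauge fields do not enter at the order considered.

**(b) Current–current contact interaction** [5,6]. Its $SU(2)$-invariant form containing charged currents is

$$
{\cal L}_b=\frac C4\,j^a_\mu j^{a\mu},\qquad j^a_\mu=\bar q\gamma_\mu\tau^aq+(\bar\psi_L\gamma_\mu\tau^a\ell+{\rm h.c.})+\dots,\qquad C=\frac{4\pi}{\Lambda^2}.\tag{2}
$$

The dots denote the other diagonal currents. The normalization reproduces the vertex $C(\bar d_L\gamma^\mu u_L)(\bar N\gamma_\mu e_L)$ of [5]. The isoscalar product $(C/2)j_\mu j^\mu$ of [6] would add to the one-loop terms below with the same sign, so we leave it out.

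**(c) Semileptonic contact interaction.** One may give up the product form and keep only the quark–lepton terms:

$$
{\cal L}_c=\frac C2(\bar q\gamma^\mu\tau^aq)(\bar\psi_L\gamma_\mu\tau^a\ell)+\frac{C'}2(\bar q\gamma^\mu q)(\bar\psi_L\gamma_\mu\ell)+{\rm h.c.},\tag{3}
$$

with $C'$ arbitrary. In all three cases, gauge invariance ties the charged vertex that drives $0\nu\beta\beta$ decay to a neutral $N\nu$ vertex.

#### 1.2.2 Present status

For the magnetic coupling, ref. [4] finds $\Lambda/|f|>0.12$ TeV at $M=1$ TeV from $T_{1/2}>1.2\cdot10^{25}$ y. This limit grows as $T_{1/2}^{1/4}$ and becomes 0.25 TeV with the data of [2].

For the contact interaction, Biondini et al. [5] find

$$
\Lambda^4M>\Lambda_0^5,\qquad \Lambda_0=7.3\text{–}8.8\ {\rm TeV},\tag{4}
$$

from $T_{1/2}(^{136}{\rm Xe})>1.07\cdot10^{26}$ y. The range reflects the nuclear matrix elements. Rescaling the upper value to the present $3.8\cdot10^{26}$ y [7] gives $\Lambda_0=10$ TeV, or $\Lambda>18$ TeV at $M=1$ TeV. CMS excludes masses up to about 6 TeV for $\Lambda=M$ [8].

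Bounding heavy physics through a loop-induced neutrino mass is an established idea. It is used in [1,9] for R-parity violation and is well known for seesaw neutrinos [10]. The closest earlier work is the following.

- For a *singlet* neutrino with a dipole coupling, the induced mass was estimated in [11], from a diagram of the type evaluated in section 2.2. Loop masses from further singlet operators are considered in [12].
- For excited leptons with scalar and tensor contact terms, ref. [13] gives a two-loop estimate proportional to $m_q^2M^3/\Lambda^4$.
- Loop mixing among lepton number violating operators of Standard Model fields is studied in [14].

To our knowledge, the loop contributions of eqs. (1)–(3), which carry no light fermion mass suppression, have not been included in any compositeness limit.

### 1.3 New limits from double beta decay

#### 1.3.1 The induced Majorana mass

We take eqs. (1)–(3) as the Lagrangian at the scale $\Lambda$, with no further lepton number violating operator in the $\overline{\rm MS}$ scheme. Write $L=\ln(\Lambda^2/M^2)$. The electron neutrino then acquires a mass $|m_{ee}|=b\,F(L)$, derived in section 2:

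$$
b_a=\frac{3(g^2f^2+g'^2f'^2)}{64\pi^2}\,\frac{M^3}{\Lambda^2},\qquad F_a=L+\frac13+O(m_Z^2/M^2),\tag{5}
$$

$$
b_b=\frac{1}{2\pi}\,\frac{M^3}{\Lambda^2},\qquad F_b=L+\frac12,\tag{6}
$$

$$
b_c=\frac{3}{32\pi^2}\Big(1+\frac{C'^2}{C^2}\Big)\frac{M^5}{\Lambda^4},\qquad F_c=L^2+\frac{10}3L+\frac{10+\pi^2}{3}.\tag{7}
$$

The coefficients $b$ of the leading logarithms are scheme independent. The free couplings $f'$ and $C'$ enter through sums of squares, so no real choice of them removes the effect.

For $L\ge1$ all three functions obey $F\ge1$. We conservatively put $F=1$ and $f'=C'=0$, use $g^2=0.42$, and require $b<\langle m\rangle_{\max}$. With $x=0.2\ {\rm eV}/\langle m\rangle_{\max}$ this gives

$$
\text{(a)}\quad \Lambda/|f|>1.0\cdot10^5\ {\rm TeV}\;\,x^{1/2}\,(M/{\rm TeV})^{3/2},\tag{8}
$$

$$
\text{(b)}\quad \Lambda>8.9\cdot10^5\ {\rm TeV}\;\,x^{1/2}\,(M/{\rm TeV})^{3/2},\tag{9}
$$

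$$
\text{(c)}\quad \Lambda>4.7\cdot10^2\ {\rm TeV}\;\,x^{1/4}\,(M/{\rm TeV})^{5/4}.\tag{10}
$$

In the remaining region $0\le L<1$ the functions $F$ are scheme dependent. For $M\ge1$ TeV and $f=1$, however, $b$ exceeds 0.2 eV there by more than nine orders of magnitude. The customary benchmark $\Lambda=M$ is therefore excluded unless the mass is cancelled to that precision.

#### 1.3.2 A limit which survives cancellation of the mass

In case (b) the loop also generates an $eeW^+W^+$ vertex. It acts like the exchange of a superheavy left-handed neutrino with

$$
\frac1{\langle m_H\rangle}=\frac{M\,L}{2\pi\Lambda^2}.\tag{11}
$$

Adding a Majorana mass for $\nu$ leaves this term unchanged. It gives the same six-fermion operator as the tree diagram of [5], so the ratio of the two amplitudes contains no nuclear matrix element:

$$
r=\frac{G_F^2V_{ud}^2}{4\pi^3}\,M^2\Lambda^2L=1.04\,L\,\frac{M^2\Lambda^2}{{\rm TeV}^4}.\tag{12}
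$$

For $r\gg1$ the published limit (4) turns into

$$
\frac{\Lambda^2}{M}>1.04\,L\,\frac{\Lambda_0^5}{{\rm TeV}^4}=(2.2\text{–}5.5)\cdot10^4\,L\ {\rm TeV}.\tag{13}
$$

At the point $\Lambda=M=8.8$ TeV, the loop amplitude is about 6000 times the tree amplitude per unit of $L$.

### 1.4 The GENIUS potential

Table 1 applies these results to the weakest of the present germanium limits and to the two sensitivities projected in [1]. For the last row we scale the germanium limits $\langle m\rangle<0.36$ eV and $\langle m_H\rangle>9\cdot10^7$ GeV of [1] to each column. Both $\langle m\rangle$ and $1/\langle m_H\rangle$ vary as $T_{1/2}^{-1/2}$. The resulting present value agrees with the range 150–230 TeV that follows from eq. (13).

| Coupling | Tree level, present | 0.2 eV (present) | 0.01 eV (1 t) | 0.001 eV (10 t) |
|---|---|---|---|---|
| (a) magnetic, $f=1$ | 0.25 | $1.0\cdot10^5$ | $4.5\cdot10^5$ | $1.4\cdot10^6$ |
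| (b) current–current | 18 | $8.9\cdot10^5$ | $4.0\cdot10^6$ | $1.3\cdot10^7$ |
| (c) semileptonic only | 18 | $4.7\cdot10^2$ | $9.9\cdot10^2$ | $1.8\cdot10^3$ |
| (b), with $m_{ee}$ cancelled | 18 | $1.6\cdot10^2$ | $7.2\cdot10^2$ | $2.3\cdot10^3$ |

*Table 1: Lower limits on $\Lambda$ in TeV for $M=1$ TeV. The logarithmic factors are set to one. Keeping them raises the present limits to $5\cdot10^5$, $5\cdot10^6$, $1.9\cdot10^3$ and $5.7\cdot10^2$ TeV.*

#### Summary

In the magnetic and current–current models, existing germanium data exceed the tree-level limits on $\Lambda$ by factors of $4\cdot10^5$ and $5\cdot10^4$. A one-ton detector with the sensitivity of [1] would reach several $10^5$ to several $10^6$ TeV. Even in the purely semileptonic model the present gain is a factor of 26. Single production of $N$ at a collider falls as $\Lambda^{-4}$ in that model, so the allowed rate drops by almost six orders of magnitude.

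## 2 Calculation of the Loop Contributions

### 2.1 General expression

Write the neutral vertex as $\bar N\Gamma^A\nu\,O_A+{\rm h.c.}$ with Hermitian bosonic operators $O_A$. Let $D_{AB}(k)$ be the Fourier transform of $\langle TO_A(x)O_B(0)\rangle$. For $\Gamma=\gamma^\mu$ or $\sigma^{\mu\nu}$, the Majorana condition gives $\bar N\Gamma\nu=-\overline{\nu^c}\,\Gamma N$.

At second order in this vertex, chirality selects the mass term of the $N$ propagator. Comparing with ${\cal L}=-\frac12\delta m\,\overline{\nu^c}\nu$ at zero external momentum gives

$$
\delta m=-M\int\frac{d^dk}{(2\pi)^d}\,\frac{\Gamma^A\Gamma^BD_{AB}(k)}{k^2-M^2}.\tag{14}
$$

We use $d=4-2\epsilon$ and absorb the usual $\overline{\rm MS}$ constants into $\mu$, so that

$$
A(M)=\int\frac{d^dk}{(2\pi)^d}\frac1{k^2-M^2}=\frac{iM^2}{16\pi^2}\Big(\frac1\epsilon+1+\ln\frac{\mu^2}{M^2}\Big).\tag{15}
$$

After subtracting the poles we set $\mu=\Lambda$.

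### 2.2 Magnetic coupling

The neutral part of eq. (1) is $\sum_V\kappa_V\bar N\sigma^{\mu\nu}\nu\,\partial_\mu V_\nu$, where

$$
\kappa_\gamma=\frac{gf s_W-g'f'c_W}{2\Lambda},\quad \kappa_Z=\frac{gfc_W+g'f's_W}{2\Lambda},\quad \kappa_\gamma^2+\kappa_Z^2=\frac{g^2f^2+g'^2f'^2}{4\Lambda^2}.\tag{16}
$$

The $W$ loop contains the charged state $E$ and conserves lepton number. The gauge-dependent parts of the photon and $Z$ propagators drop out because $\sigma^{\mu\nu}k_\mu k_\nu=0$. Using $\sigma^{\mu\nu}k_\mu\,\sigma_{\rho\nu}k^\rho=(d-1)k^2$, we find

$$
\delta m=i(d-1)M\sum_V\kappa_V^2\int\frac{d^dk}{(2\pi)^d}\frac{k^2}{(k^2-M^2)(k^2-m_V^2)}.\tag{17}
$$

The integral equals $[M^2A(M)-m_V^2A(m_V)]/(M^2-m_V^2)$. Hence

$$
\delta m=-\frac{3M}{16\pi^2}\sum_V\kappa_V^2\Big[(M^2+m_V^2)\Big(L+\frac13\Big)-\frac{m_V^4}{M^2-m_V^2}\ln\frac{M^2}{m_V^2}\Big].\tag{18}
$$

Since $\ln y\le y-1$, the logarithmic term is at most $m_V^2$ in magnitude. For $L\ge2/3$ each bracket is therefore at least $M^2(L+\frac13)$. Together with eq. (16) this gives eq. (5) and $F_a\ge1$.

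### 2.3 Current–current interaction

#### 2.3.1 Neutrino mass

The square of the transition current in eq. (2) contains $(C/4)(\bar N\gamma^\mu\nu)(\bar N\gamma_\mu\nu)$. This corresponds to $D_{\mu\nu}=-i(C/2)g_{\mu\nu}$ in eq. (14), and so

$$
\delta m=\frac{i\,d\,C}{2}\,M\,A(M)\ \longrightarrow\ -\frac{CM^3}{8\pi^2}\Big(L+\frac12\Big).\tag{19}
$$

With $C=4\pi/\Lambda^2$ this is eq. (6).

#### 2.3.2 The $eeWW$ vertex

We now evaluate the same loop in a background gauge field, using two-component spinors. The Fierz identity and $\tau^a_{ij}\tau^a_{kl}=2\delta_{il}\delta_{kj}-\delta_{ij}\delta_{kl}$ give

$$
\frac C4(\bar\psi\bar\sigma^\mu\tau^a\ell)(\bar\psi\bar\sigma_\mu\tau^a\ell)=\frac C2(\bar\psi_i\bar\psi_k)(\ell_i\ell_k).\tag{20}
$$

The Majorana mass term is $-\frac12\psi^T{\cal M}\psi+{\rm h.c.}$, with ${\cal M}={\rm diag}(M,0)$ in unitary gauge. Equation (20) thus amounts to the shift ${\cal M}^\dagger_{ik}\to{\cal M}^\dagger_{ik}-C\ell_i\ell_k$.

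The logarithmic part of the one-loop action of Weyl fermions with mass matrix ${\cal M}$ is known from the scalar kinetic and potential terms of a Yukawa theory [15]:

$$
{\cal L}_{\rm 1\text{-}loop}=\frac{L}{32\pi^2}\,{\rm Tr}\big[D_\mu{\cal M}^\dagger D^\mu{\cal M}-({\cal M}^\dagger{\cal M})^2\big].\tag{21}
$$

The $D^2{\cal M}$ term obtained from it does not depend on the mass of $E$. To first order in the shift,

$$
{\cal L}_{\rm eff}=\frac{CL}{32\pi^2}\,\ell^T\big(D^2{\cal M}+2{\cal M}{\cal M}^\dagger{\cal M}\big)\ell+{\rm h.c.}\tag{22}
$$

We move $D^2$ onto the lepton pair by partial integration and insert $(D_\mu\ell)_1=\partial_\mu\nu+igW^+_\mu e/\sqrt2+\dots$. The terms relevant for $0\nu\beta\beta$ decay are

$$
{\cal L}_{\rm eff}=\frac{CL}{32\pi^2}\Big[2M^3\,\nu\nu-g^2M\,W^+_\mu W^{+\mu}\,ee-i\sqrt2\,gM\,(\partial\cdot W^+)\,\nu e\Big]+{\rm h.c.}\tag{23}
$$

The first term reproduces the logarithm of eq. (19), which checks the normalization. The last term is proportional to the divergence of the quark current. It vanishes for massless $u$ and $d$ quarks and is neglected.

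A superheavy neutrino with mixing $U$ and mass $M_H$ gives the second operator with a coefficient of magnitude $g^2U^2/(4M_H)$. Therefore

$$
\frac1{\langle m_H\rangle}=\frac{U^2}{M_H}=\frac{CML}{8\pi^2},
$$

which is eq. (11).

The four-fermion coupling of such a neutrino is $2\sqrt2\,G_FV_{ud}U$, in place of $C$. The tree diagram of [5] thus corresponds to $1/\langle m_H\rangle=C^2/(8G_F^2V_{ud}^2M)$. Dividing the two expressions gives eq. (12). We have neglected the QCD running between $M$ and $m_W$.

### 2.4 Semileptonic interaction

The neutral part of eq. (3) couples $\bar N\gamma^\mu\nu$ to the current

$$
J_\mu=\tfrac12(C'+C)\,\bar u_L\gamma_\mu u_L+\tfrac12(C'-C)\,\bar d_L\gamma_\mu d_L .
$$

Summing the squared couplings over flavour and colour gives $S=\frac32(C^2+C'^2)$. Further light quarks would only increase $S$. For massless quarks, $D_{\mu\nu}=-i(k_\mu k_\nu-k^2g_{\mu\nu})\Pi$ with

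$$
\Pi=\frac{S}{24\pi^2}\Big[\frac{G(\epsilon)}\epsilon\Big(\frac{\mu^2}{-k^2}\Big)^\epsilon-\frac1\epsilon\Big],\qquad G=\frac{6e^{\gamma_E\epsilon}\,\Gamma(1+\epsilon)\Gamma(2-\epsilon)^2}{\Gamma(4-2\epsilon)}.\tag{24}
$$

The subtracted pole is the dimension-eight counterterm of the quark loop. The counterterms of the $N$–quark subloops close a massless quark line and give scaleless integrals.

After a Wick rotation, with $z=-k^2$, eq. (14) becomes

$$
\delta m=(d-1)M\int\frac{d^dk_E}{(2\pi)^d}\,\frac{z\,\Pi}{z+M^2}.\tag{25}
$$

The required integrals, for $a=\epsilon$ and $a=0$, are

$$
\int\frac{d^dk_E}{(2\pi)^d}\frac{z\,(\mu^2/z)^a}{z+M^2}=\frac{M^4}{16\pi^2}\,\frac{e^{\gamma_E\epsilon}}{\Gamma(2-\epsilon)}\,\frac{\pi\,e^{(\epsilon+a)L}}{\sin\pi(\epsilon+a)}.\tag{26}
$$

Expanding the Gamma functions, with $\zeta=\pi^2/6$, we obtain

$$
\delta m=\frac{SM^5}{128\pi^4}\Big[\frac{1+3\zeta\epsilon^2}{2\epsilon^2(1-2\epsilon)}\,e^{2\epsilon L}-\frac{1+\epsilon/3+(1/3+\zeta/2)\epsilon^2}{\epsilon^2}\,e^{\epsilon L}\Big]+O(\epsilon).\tag{27}
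$$

The poles $L/\epsilon$ cancel, as required for a local counterterm. The finite part is

$$
\delta m=\frac{SM^5}{128\pi^4}\Big[\frac{L^2}2+\frac53L+\frac53+\frac{\pi^2}6\Big],\tag{28}
$$

which is eq. (7).

## 3 Cancellations and Further Corrections

### 3.1 Other sources of lepton number violation

In general $m_{ee}=m_0(\mu)+\delta m(\mu)$, where $m_0$ stands for all other physics. The sum does not depend on $\mu$. In cases (a) and (b), $m_0$ therefore changes by $b$ per unit of $\ln\mu^2$ and cannot be negligible at all scales.

A cancellation remains possible, and our limits do not apply if it is imposed. At the updated tree-level limit, $M=1$ TeV and $\Lambda=18$ TeV, one has $b_b=0.5$ GeV. The cancellation would have to hold to 4 parts in $10^{10}$. Removing eq. (11) as well would require a second, independent operator, adjusted to a precision of about $1/r$. We have derived this second limit only for case (b).

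### 3.2 Form factors

The result is not an artefact of dimensional regularization. If the magnetic vertex carries a real form factor $\Phi(z)$, eq. (17) becomes

$$
|\delta m|=\frac{3M}{16\pi^2}\sum_V\kappa_V^2\int_0^\infty\frac{z^2\,\Phi(z)^2\,dz}{(z+M^2)(z+m_V^2)}.\tag{29}
$$

The integrand is non-negative. If the vertex is pointlike just up to $z=M^2$, then $|\delta m|\ge(1-\ln2)\,b_a$ for $M\gg m_Z$, whatever its behaviour at larger momenta. This would weaken eq. (8) by at most a factor of 1.8.

### 3.3 Electroweak breaking and several heavy states

A Majorana mass for a doublet breaks $SU(2)$. We have taken this assumption over from [3–5]. It implies higher-order corrections in powers of $M^2/(4\pi v)^2$, with $v=246$ GeV. The expansion parameter is about 0.1 at the mass used in Table 1 and reaches unity near 3 TeV. Above that mass our formulae, like the tree-level ones, are formal extrapolations.

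The difficulty is absent for a vector-like doublet with Dirac mass $M$ and small Majorana masses $\mu_L,\mu_R$. For real entries, the neutral mass matrix satisfies

$$
({\cal M}^3)_{LL}\simeq M^2(2\mu_L+\mu_R),\qquad({\cal M}^{-1})_{LL}\simeq-\mu_R/M^2,\tag{30}
$$

and likewise with $L\leftrightarrow R$. In case (b), the first expression replaces $M^3$ in the leading logarithm and the second replaces $1/M$ in the tree amplitude. In case (a) the $RR$ entries apply.

Both amplitudes are suppressed by one power of $\mu/M$. The loop therefore still dominates unless the ratio $\mu_L/\mu_R$ is tuned. For $\Lambda=M$, case (b) requires $|2\mu_L+\mu_R|\lesssim1.3$ eV, so that the excited neutrino is generically a Dirac particle to very high accuracy.

### 3.4 Cases not covered

Excited neutrinos of exactly Dirac type are not constrained. Couplings to right-handed electrons alone have no neutral partner vertex and escape the argument. Complex couplings allow a tuned cancellation between the squares in eqs. (5) and (7). Finally, the induced mass acts like any other Majorana mass, so a positive signal would not by itself establish compositeness.

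## References

[1] H.V. Klapdor-Kleingrothaus, L. Baudis, G. Heusser, B. Majorovits, H. Päs, hep-ph/9910205.

[2] LEGEND Collaboration, arXiv:2505.10440.

[3] O. Panella, C. Carimalo, Y.N. Srivastava, A. Widom, Phys. Rev. D 56 (1997) 5766; E. Takasugi, hep-ph/9706240.

[4] O. Panella, C. Carimalo, Y.N. Srivastava, hep-ph/9903253.

[5] S. Biondini, S. Dell'Oro, R. Leonardi, S. Marcocci, O. Panella, M. Presilla, F. Vissani, arXiv:2111.01053.

[6] U. Baur, M. Spira, P.M. Zerwas, Phys. Rev. D 42 (1990) 815.

[7] KamLAND-Zen Collaboration, arXiv:2406.11438.

[8] CMS Collaboration, arXiv:2210.03082.

[9] G. Bhattacharyya, H.V. Klapdor-Kleingrothaus, H. Päs, Phys. Lett. B 463 (1999) 77.

[10] A. Pilaftsis, Z. Phys. C 55 (1992) 275; J. Kersten, A.Yu. Smirnov, Phys. Rev. D 76 (2007) 073005.

[11] G. Magill, R. Plestid, M. Pospelov, Y.-D. Tsai, Phys. Rev. D 98 (2018) 115015.

[12] P.D. Bolton et al., arXiv:2502.06972.

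[13] D. Zhuridov, arXiv:1612.02267.

[14] L. Gráf, C. Hati, A. Martín-Galán, O. Scholer, arXiv:2504.00081; J. de Vries, S. Fajfer, L.P.S. Leal, O. Sumensari, R. Zukanovich Funchal, arXiv:2608.07657.

[15] S. Coleman, E. Weinberg, Phys. Rev. D 7 (1973) 1888; M.E. Machacek, M.T. Vaughn, Nucl. Phys. B 222 (1983) 83.
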